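\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Punctured rank-one limit sets for automorphisms of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit holomorphic automorphism of $\C^2$ with an invariant recurrent Fatou component whose limit set is a punctured disk. Such components are known not to exist for endomorphisms of $\mathbb P^2$, for polynomial automorphisms, and in the constant-Jacobian shear group. Our map has non-constant Jacobian, and its limit set has a pole at the puncture. In contrast, we prove that a punctured plane with poles at both punctures is not a limit set for any automorphism of $\C^2$. The proof uses special Lagrangian tori. It also shows that the hyperbola $zw=1$ is not the zero section of a Runge embedding of $\C^*\times\C$, which solves a problem of Forstneri\v c and Wold.
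\end{abstract}
\maketitle

\section{Introduction}

A rotation domain of a rational map of degree at least two is a disk or an annulus. It has no punctures, because the Julia set has no isolated points. In two variables rotation domains reappear as attractors: the orbits in a recurrent Fatou component may converge to a Riemann surface on which the map acts as an irrational rotation. Such a surface is a disk, an annulus, $\C$, $\D^*$ or $\C^*$, and one would like to know which of these types occur.

For polynomial H\'enon maps only the disk and the annulus are possible, by the work of Bedford and Smillie \cite{BS} and of Forn{\ae}ss and Sibony \cite{FS}. The annulus was recently realized by Krikorian \cite{Kri}. For endomorphisms of $\mathbb P^2$ of degree at least two, the classification in \cite{FS} left open the punctured disk, which Ueda \cite{Ueda} later ruled out. Punctures have been found in the \emph{non-recurrent} setting. Boc Thaler, Forn{\ae}ss and Peters \cite{BTFP} constructed an endomorphism with a punctured limit set in the boundary of a Fatou component. Bracci, Raissy and Stens{\o}nes \cite{BRS} and Reppekus \cite{Rep} constructed automorphisms of $\C^2$ with non-recurrent components biholomorphic to $\C^*\times\C$.

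For recurrent components of transcendental automorphisms the following is known. Part (1) is due to Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP}. Part (2), due to Boc Thaler \cite{BT}, is our starting point.

\begin{theorem}\label{thm:known}
Let $F\in\Aut(\C^2)$ have constant Jacobian $\delta$. Let $\Omega$ be an invariant recurrent Fatou component with a one-dimensional limit set $\Sigma$, on which $F$ has infinite order.
\begin{enumerate}
\item The curve $\Sigma$ is biholomorphic to a domain $A$ which is a disk, an annulus, $\C$, $\D^*$ or $\C^*$, and $F|_\Omega$ is conjugate to the map
\begin{equation}\label{eq:model}
 (t,s)\longmapsto\Bigl(\lambda t,\frac{\delta}{\lambda}\,s\Bigr)
\end{equation}
of $A\times\C$, where $\lambda=e^{2\pi i\theta}$ and $\theta$ is irrational.
\item If $F$ is a finite composition of affine maps and shears $(z+f(w),w)$, then $A$ is neither $\D^*$ nor $\C^*$.
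\end{enumerate}
\end{theorem}

Whether the two punctured types can be realized is recorded as open in \cite{BT}. We study this question in the whole group $\Aut(\C^2)$. As in \cite{ABFP}, the Fatou set is defined by normality of the iterates as maps into $\mathbb P^2$. We say that an invariant Fatou component $\Omega$ is \emph{recurrent of rank one, with limit set $\Sigma$}, if a subsequence of the iterates converges on $\Omega$ to a retraction onto a closed complex curve $\Sigma\subset\Omega$.

Put $h=zw-1$ and $b=zh$. For $c\in\C$ and $\mu\in\C^*$ let
\begin{equation}\label{eq:maps}
 G_c(z,w)=\Bigl(e^{-cb}z,\ e^{cb}\Bigl(w+\frac{e^{cb}-1}{z}\,h\Bigr)\Bigr),
 \qquad
 M_\mu(z,w)=\Bigl(\mu z+1-\mu,\ \frac w\mu\Bigr).
\end{equation}
The maps $G_c$ are entire. They form a flow along the level curves of $b$, of a kind studied by Suzuki \cite{Suz}. Our main result is that the punctured disk does occur.

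\begin{theorem}\label{thm:main}
Let $\lambda=e^{2\pi i\theta}$, where $\theta$ is a Brjuno number, and let $0<|\delta|<1$. Put $\mu=\delta/\lambda$ and choose $c$ with $e^c=\delta$. Then the automorphism
$$F=G_c\circ M_\mu$$
has an invariant recurrent Fatou component $\Omega$ of rank one whose limit set is biholomorphic to $\D^*$. The map $F|_\Omega$ is holomorphically conjugate to the map \eqref{eq:model} of $\D^*\times\C$.
\end{theorem}

The parametrization of a limit set cannot extend holomorphically across a puncture. Indeed, the maximum principle argument in \cite[\S2]{BT} applies to every automorphism. The mildest possible singularity is therefore a pole, and this is what happens in Theorem~\ref{thm:main}. A punctured plane with poles at both punctures is an algebraic curve, and here the answer is the opposite.

\begin{theorem}\label{thm:plane}
Let $F\in\Aut(\C^2)$, and let $\Sigma$ be the limit set of an invariant recurrent Fatou component of rank one. If $\Sigma$ is biholomorphic to $\C^*$, then $\Sigma$ is not an algebraic curve.
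\end{theorem}

No assumption is made on the Jacobian, the growth or the factorization of $F$. The two theorems complete the list of rotation limit sets without essential singularities at their punctures: the disk, the annulus, $\C$ and $\D^*$ occur for automorphisms of $\C^2$, and $\C^*$ does not.

They do not settle the question of \cite{BT} in its constant-Jacobian form. The Jacobian in Theorem~\ref{thm:main} is not constant, and we obtain a constant-Jacobian example only in $\C^3$, see Remark~\ref{rem:three}. We also do not know whether a transcendental copy of $\C^*$ can be a limit set in $\C^2$.

Theorem~\ref{thm:plane} is proved by studying the basin of $\Sigma$. Let $C\subset\C^2$ be a closed smooth curve biholomorphic to $\C^*$. A \emph{Runge tube over $C$} is an injective holomorphic map $\Phi:\C^*\times\C\to\C^2$ whose image is a Runge domain and which maps $\C^*\times\{0\}$ onto $C$. Forstneri\v c and Wold \cite{FW} showed that the hyperbola $zw=1$ can be approximated by the zero sections of Runge embeddings of $\C^*\times\C$. They asked whether it can be obtained exactly. It cannot.

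\begin{theorem}\label{thm:tube}
There is no Runge tube over the hyperbola $\{zw=1\}$.
\end{theorem}

The proofs of the last two theorems follow the scheme of Gromov's non-squeezing theorem \cite{Gro}, with special Lagrangian tori in place of spheres. We start from an explicit torus fibration on the complement of the hyperbola, described by Auroux \cite{Aur}. To extend a fibration from a neighborhood of infinity, we combine McLean's deformation theorem with the compactness of pseudoholomorphic curves. Collins, Jacob and Lin \cite{CJL} used this idea for Ricci-flat metrics. We apply it to K\"ahler forms that are prescribed on a compact part of the tube, which the Runge property allows.

{\it Organization of the paper:} Section~2 contains the proof of Theorem~\ref{thm:main}. In Section~3 we construct the special Lagrangian fibrations. They are used in Section~4 to prove Theorem~\ref{thm:plane}, and in Section~5 to prove Theorem~\ref{thm:tube}.

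\section{Realization of $\D^*$ by an explicit automorphism}

The idea is to find a Siegel disk centered at a point at infinity. We first record a linearization lemma for the basin of a rotating curve. The argument is standard, compare \cite{BS,ABFP}, but we need it without any assumption on the Jacobian.

\begin{lemma}\label{lem:basin}
Let $F\in\Aut(\C^2)$, $|\lambda|=1$ and $A=\{0<|t|<R\}$, where $R\le\infty$. Let $\gamma:A\to\C^2$ be an injective holomorphic immersion with $F\circ\gamma(t)=\gamma(\lambda t)$. Put $m_n=(\det DF^n)\circ\gamma$ and $m=m_1$, and suppose that a subsequence of $(m_n)$ tends to zero locally uniformly. Then there is an injective holomorphic map $\Phi:A\times\C\to\C^2$ such that
$$
 \Phi(t,0)=\gamma(t),\qquad F\circ\Phi=\Phi\circ L,\qquad\text{where } L(t,s)=(\lambda t,m(t)s).
$$
If $\gamma$ is proper, then the image of $\Phi$ is a Runge domain.
\end{lemma}

\begin{proof}
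Choose a holomorphic map $V:A\to\C^2$ with $\det(\gamma'(t),V(t))=1/t$. For each compact round annulus $A'\subset A$ centered at $0$, the map $(t,s)\mapsto\gamma(t)+sV(t)$ is a chart near $A'\times\{0\}$. In this chart
$$F(t,s)=\bigl(\lambda t+O(s),\ m(t)s+O(s^2)\bigr).$$
Choose $N$ such that $|m_N|\le1/4$ near $A'$. If $(t,s)$ is close enough to $A'\times\{0\}$, then its orbit $(t_n,s_n)$ stays in the chart and $s_n=O(2^{-n/N}|s|)$. Hence $\tau=\lim\lambda^{-n}t_n$ exists, and $t_n-\lambda^n\tau=O(2^{-n/N}|s|)$. Consecutive terms of the sequence $s_n/m_n(\tau)$ differ by a factor $1+O(2^{-n/N}|s|)$, so this sequence has a limit $\sigma$.

The map $(\tau,\sigma)=(t+O(s),s+O(s^2))$ conjugates $F$ to $L$ and does not depend on $A'$. Its inverse defines $\Phi$ near $A\times\{0\}$. We extend it by $\Phi=F^{-n}\circ\Phi\circ L^n$. A high iterate of $L$ sends any given compact set into a neighborhood of some $A'\times\{0\}$ on which $\Phi$ is injective. Thus the extension is well defined and injective.

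If $\gamma$ is proper, then $\gamma(A')$ is polynomially convex. So it has a polynomially convex compact neighborhood $Q$ in $\Phi(A\times\C)$. The sets $F^{-n}(Q)$ are polynomially convex and lie in $\Phi(A\times\C)$. Every compact subset of $\Phi(A\times\C)$ is contained in a set of this form, so the Oka--Weil theorem gives the Runge property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\{z\ne0\}$ we use the coordinates $(\zeta,b)$, where $\zeta=1/z$. Then
\begin{equation}\label{eq:chart}
 z=1/\zeta,\qquad w=\zeta+\zeta^2b,\qquad h=\zeta b,\qquad dz\wedge dw=-d\zeta\wedge db.
\end{equation}
Formula \eqref{eq:maps} gives $h\circ G_c=e^{cb}h$, and therefore
$$G_c(\zeta,b)=(e^{cb}\zeta,b).$$
In particular $G_c$ is an automorphism of $\C^2$ with inverse $G_{-c}$ and Jacobian $e^{cb}$.
\medskip

{\bf A fixed point at infinity:} Put $a=1-\mu$. Then
$$b\circ M_\mu=(\mu z+a)\Bigl(h+\frac{aw}{\mu}\Bigr)=\mu b+a(1+2h)+\frac{a^2}{\mu}w.$$
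Hence $F(\zeta,b)=(\zeta',b')$, where
\begin{equation}\label{eq:F}
 \zeta'=\frac{e^{cb'}\zeta}{\mu+a\zeta},\qquad
 b'=\mu b+a+2a\zeta b+\frac{a^2}{\mu}\bigl(\zeta+\zeta^2b\bigr).
\end{equation}
These formulas are holomorphic along the line $\{\zeta=0\}$, which is not part of $\C^2$. This line is invariant, and $F$ acts on it by $b\mapsto\mu b+1-\mu$. The point $(\zeta,b)=(0,1)$ is fixed. Its eigenvalues are $\mu$, along the line, and $e^c/\mu=\lambda$.

We use the following theorem of P\"oschel \cite{Pos}. If a germ has eigenvalues $\lambda=e^{2\pi i\theta}$ and $\mu$, where $\theta$ is a Brjuno number and $0<|\mu|<1$, then there is an invariant holomorphic disk tangent to the $\lambda$-eigenspace on which the germ is linearizable. This disk is transverse to $\{\zeta=0\}$. We thus obtain germs
$$Z(t)=t+O(t^2),\qquad B(t)=1+O(t)$$
such that $F(Z(t),B(t))=(Z(\lambda t),B(\lambda t))$. In the coordinates $(z,w)$ this curve is
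$$\gamma(t)=\bigl(1/Z(t),\ Z(t)+Z(t)^2B(t)\bigr)=\sum_{k\ge-1}\gamma_kt^k,
\qquad \gamma_{-1}\ne0,\quad\gamma_1\ne0.$$
Let $R\in(0,\infty]$ be the radius of convergence of this series, and let $A=\{0<|t|<R\}$. Then $F\circ\gamma(t)=\gamma(\lambda t)$ on $A$. On the disk $\{|t|<R\}$ the function $B=b\circ\gamma$ is holomorphic and $Z$ is meromorphic.
\medskip

{\bf The radius $R$ is finite:} As in \cite{BT}, we compare Nevanlinna characteristics, using that they are invariant under $t\mapsto\lambda t$. Suppose that $R=\infty$. The first equation in \eqref{eq:F} reads
$$e^{cB(\lambda t)}=Z(\lambda t)\bigl(a+\mu/Z(t)\bigr),$$
so $T(r,e^{cB})\le2T(r,Z)+O(1)$. Since $aB\not\equiv0$, the second equation can be written as $Z^2=f_1Z+f_0$, where $f_0$ and $f_1$ are rational functions of $B(t)$ and $B(\lambda t)$. As $Z$ is non-constant, so is $B$. Moreover
$$2T(r,Z)=T(r,Z^2)\le T(r,Z)+O(T(r,B)).$$
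It follows that $T(r,e^{cB})=O(T(r,B))$. This contradicts Clunie's theorem, which states that $T(r,g\circ B)/T(r,B)\to\infty$ if $g$ is transcendental entire and $B$ is non-constant entire; see \cite{Hay} or \cite[Lemma~3.1]{BT}. Hence $R<\infty$.
\medskip

{\bf The basin:} The zero set of $\gamma'$ is discrete in $A$ and invariant under an irrational rotation, so it is empty. If $\gamma(t_1)=\gamma(t_2)$, then by iteration and continuity $\gamma(ut_1)=\gamma(ut_2)$ for all $|u|=1$. Comparing the coefficients of $u^{-1}$ gives $t_1=t_2$. Thus $\gamma$ is an injective immersion.

The map $M_\mu$ has Jacobian one, so $m(t)=e^{cB(\lambda t)}$. The Brjuno condition implies that $|\lambda^k-1|^{1/k}\to1$. The equation
$$\psi(\lambda t)-\psi(t)=cB(\lambda t)-c$$
therefore has a power series solution converging on $\{|t|<R\}$. Then $m_n(t)=\delta^ne^{\psi(\lambda^nt)-\psi(t)}$ tends to zero, and Lemma~\ref{lem:basin} applies. After replacing $\Phi(t,s)$ by $\Phi(t,te^{\psi(t)}s)$, we obtain a conjugacy between the map \eqref{eq:model} of $A\times\C$ and the restriction of $F$ to the completely invariant domain $\Omega_0=\Phi(A\times\C)$.
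\medskip

{\bf The basin is a Fatou component:} The iterates are locally bounded on $\Omega_0$, so $\Omega_0$ lies in an invariant Fatou component $\Omega$. By Hurwitz's theorem, a limit map on $\Omega$ either omits the line at infinity of $\mathbb P^2$ or takes all its values there. Hence the iterates are locally bounded on $\Omega$.

Let $\tau:\Omega_0\to A$ be the first component of $\Phi^{-1}$. For each $k\ge-1$, the averages
$$\frac1N\sum_{n=0}^{N-1}\lambda^{-kn}F^n$$
converge on $\Omega_0$ to $\gamma_k\tau^k$. By Vitali's theorem they converge on $\Omega$. Taking $k=\pm1$, we see that $\tau$ extends to a holomorphic function on $\Omega$ without zeros. For every $p\in\Omega$ and every $k$ we then have
$$\|\gamma_k\|\,|\tau(p)|^k\le\sup_{n\ge0}\|F^n(p)\|.$$
So $|\tau(p)|\le R$, and since $\tau$ is open, $\tau(\Omega)\subset A$.

Choose $n_j\to\infty$ with $\lambda^{n_j}\to1$. Then $F^{n_j}\to\gamma\circ\tau$ on $\Omega_0$, and hence on $\Omega$. Thus every orbit in $\Omega$ enters $\Omega_0$, and so $\Omega=\Omega_0$. The limit map $\gamma\circ\tau$ is a retraction onto $\gamma(A)\simeq\D^*$.
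\end{proof}

\begin{remark}\label{rem:three}
For $0<|\kappa|<|\delta|$, the automorphism
$$(p,u)\longmapsto\bigl(F(p),\ \kappa u/\det DF(p)\bigr)$$
of $\C^3$ has constant Jacobian $\kappa$. By the conjugacy, $\delta^n/\det DF^n$ is locally bounded on $\Omega$. So the last coordinate tends to zero along orbits in $\Omega\times\C$. The iterates are locally bounded on the Fatou component containing $\Omega\times\C$, so this component projects into $\Omega$. Hence $\Omega\times\C$ is a recurrent Fatou component whose limit set is a punctured disk.
\end{remark}

\section{Special Lagrangian tori}

In this section
$$U=\C^2\setminus\{h=0\},\qquad \Theta=\frac{dz\wedge dw}{h},\qquad \rho_0=|z|^2+|w|^2+|h|^{-2},$$
and $d^c=i(\bar\partial-\partial)$. The function $\rho_0$ is a strictly plurisubharmonic exhaustion of $U$. We call a smooth strictly plurisubharmonic function on $U$ \emph{admissible} if outside a compact set it equals $a\rho_0+a'$, for some constants $a>0$ and $a'$.

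\subsection{The complement of the hyperbola}
Let $C\subset\C^2$ be a closed connected smooth complex curve. By the Gysin sequence, $H_1(\C^2\setminus C,\Z)\simeq\Z$, and the class of a loop is the winding number of a reduced defining function of $C$. Likewise $H_2(\C^2\setminus C,\Z)\simeq H_1(C,\Z)$, where a loop in $C$ corresponds to the torus formed by small normal circles along it.

The map
$$(\alpha,\beta)=\bigl(|z|^2-|w|^2,\ \log|h|\bigr):U\to\R^2$$
is proper, and its only critical point is the origin. Its fibers $S_{\alpha,\beta}$ are tori, except for $S_{0,0}$, which is a pinched torus and a deformation retract of $U$. The fibers are invariant under the circle action $(e^{i\phi}z,e^{-i\phi}w)$, whose generator $Y$ satisfies
\begin{equation}\label{eq:moment}
 d^c\rho_0(Y)=2\alpha,\qquad \iota_Y\,dd^c\rho_0=-2\,d\alpha,\qquad \iota_Y\Theta=i\,\frac{dh}{h}.
\end{equation}
Hence $dd^c\rho_0$ and $\Im\Theta$ vanish on these tori. With a suitable orientation, the integral of $\Theta$ over each of them is $4\pi^2$.

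The tori are pairwise disjoint and represent a generator of $H_2(U,\Z)\simeq\Z$. So the intersection form of $U$ vanishes, and all periods of $\Theta$ lie in $4\pi^2\Z$. We may therefore fix a real $1$-form $\nu$ on $U$ with $d\nu=\Im\Theta$. By \eqref{eq:moment}, the integral of $\nu$ over the circle orbit of a point has differential $-2\pi\,d\beta$. It vanishes at the origin, so it equals $-2\pi\beta$.

\begin{lemma}\label{lem:spheres}
We have $\pi_2(U)\ne0$. The images of any two maps $S^2\to U$ that are not null-homotopic intersect.
\end{lemma}

\begin{proof}
The covering $\{(z,w,\sigma):zw=1+e^\sigma\}$ of $U$ deformation retracts onto the preimage of $S_{0,0}$. This is a chain of embedded spheres $E_j$, $j\in\Z$. Consecutive spheres meet transversely in one point, the other pairs are disjoint, and the deck group shifts the indices. The covering is thus simply connected, and $\pi_2(U)$ is the free abelian group on the $E_j$.

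Lift the two maps. Their classes are non-zero finite sums $\sum a_jE_j$ and $\sum a'_jE_j$. Choose the second lift so that its lowest index is $k+1$, where $k$ is the highest index of the first. Then the intersection number of the lifts is $\pm a_ka'_{k+1}\ne0$.
\end{proof}

\subsection{The fibration of an admissible function}
Let $\rho$ be admissible and put $\omega=dd^c\rho$. There is a smooth function $f>0$ such that every tangent space of $U$ has complex linear coordinates in which
$$\Theta=dx_1\wedge dx_2,\qquad f\omega=\tfrac i2(dx_1\wedge d\bar x_1+dx_2\wedge d\bar x_2).$$
These coordinates are unique up to $SU(2)$. Hence $J(x_1,x_2)=(-\bar x_2,\bar x_1)$ defines an almost complex structure on $U$. It is compatible with the symplectic form $\Re\Theta$. Its complex lines are exactly the real planes on which $\omega$ and $\Im\Theta$ vanish, so smooth $J$-holomorphic curves are the same as special Lagrangian surfaces. Since $J$ anticommutes with the standard complex structure, the two are homotopic, and $c_1(J)=0$.

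The \emph{area} of a $J$-holomorphic curve is the integral of $\Re\Theta$ over it. For a non-constant closed curve it is a positive multiple of $4\pi^2$. By a \emph{leaf} we mean the image of a $J$-holomorphic map of area $4\pi^2$ from a compact connected Riemann surface to $U$. Such a map is not a multiple cover. We need four facts.

\begin{enumerate}
\item[(a)] \emph{Distinct leaves are disjoint, and every leaf is an embedded torus or the image of a sphere.} This follows from positivity of intersections and the adjunction inequality \cite[\S2.6]{MS}, because $c_1(J)$ and the intersection form vanish. By Lemma~\ref{lem:spheres} there is at most one spherical leaf.

\item[(b)] \emph{The tori $S_{\alpha,\beta}$ with $|(\alpha,\beta)|$ large are leaves, and all other leaves lie in a fixed compact set.} The first assertion holds because $\rho$ is admissible. The second then follows from (a).

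\item[(c)] \emph{If $S_n$ are toric leaves through points $p_n\to p\in U$, then a subsequence converges, as sets and as currents, to a leaf through $p$.} By (b), Gromov's compactness theorem \cite[\S1.5]{Gro} applies. The limit has total area $4\pi^2$, so exactly one of its components is non-constant.

\item[(d)] \emph{Every toric leaf $S$ has a neighborhood diffeomorphic to $S\times\R^2$ in which the slices $S\times\{y\}$ are leaves.}
\end{enumerate}

To prove (d) we use McLean's theorem \cite{McL}, which does not require the metric to be Ricci-flat \cite[\S8.4]{Joy}. It states that the special Lagrangian deformations of $S$ form a manifold of dimension $b_1(S)=2$. Its tangent space consists of the normal fields $\xi$ for which both $1$-forms
\begin{equation}\label{eq:mclean}
 \eta=\iota_\xi\omega|_S\qquad\text{and}\qquad \iota_\xi\Im\Theta|_S=\pm f*\eta
\end{equation}
are closed. Locally $\eta=du$, where $d(f*du)=0$. If $\xi\not\equiv0$, then by Carleman's similarity principle the zeros of $\eta$ are isolated and have negative index. Since $S$ is a torus, there are none. The evaluation map of the family of deformations is therefore a local diffeomorphism along $S$, which proves (d).

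Put $\vartheta=d\arg h$. For a leaf $S$ define
$$P(S)=\Bigl(\int_Sd^c\rho\wedge\vartheta,\ \int_S\nu\wedge\vartheta\Bigr)\in\R^2.$$

\begin{proposition}\label{prop:leaves}
Let $\rho$ be admissible.
\begin{enumerate}
\item Every point of $U$ lies on a leaf.
\item If $S$ is a toric leaf, then $P(S)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_*$ be the spherical leaf, or the empty set if there is none. Then $U\setminus S_*$ is connected. By (a)--(d), the union of the toric leaves is a non-empty open and closed subset of $U\setminus S_*$. This proves (1).

By (d), $U\setminus S_*$ is a torus bundle over a connected non-compact surface $\mathcal B$. Hence its second homotopy group vanishes, and Lemma~\ref{lem:spheres} shows that $S_*\neq\emptyset$. The pullbacks of $d^c\rho$, $\nu$ and $\vartheta$ to the sphere are closed, hence exact. Therefore $P(S_*)=0$.

We claim that $P:\mathcal B\to\R^2$ is a local diffeomorphism. The class $[\vartheta]\in H^1(S,\R)$ is non-zero for the leaves $S_{\alpha,\beta}$, and so, by connectedness, for every $S\in\mathcal B$. In the notation of \eqref{eq:mclean}, Cartan's formula gives
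$$dP(\xi)=\Bigl(\int_S\eta\wedge\vartheta,\ \pm\int_Sf*\eta\wedge\vartheta\Bigr).$$
If this vanishes, then the classes of $\eta$ and $f*\eta$ are both multiples of $[\vartheta]$. So $\int_S\eta\wedge f*\eta=0$, and $\xi=0$. This proves the claim.

Next we show that $P$ is one-to-one over $\R^2\setminus\{0\}$. On a leaf $S_{\alpha,\beta}$ the two components of $P$ are, up to the factor $\pm2\pi$, the integrals of $d^c\rho$ and $\nu$ over a circle orbit. Hence for large $|(\alpha,\beta)|$ we have
$$P(S_{\alpha,\beta})=(c_1\alpha,c_2\beta),\qquad c_1,c_2\ne0.$$
On the remaining leaves $P$ is bounded, by (b) and the area bound. Together with (c) and $P(S_*)=0$, this shows that $P$ is proper over $\R^2\setminus\{0\}$. It is therefore a covering there. The covering has one sheet, since large values are attained only once.

Suppose that $P(S)=0$ for some $S\in\mathcal B$. A compact neighborhood $\mathcal N\subset\mathcal B$ of $S$ is mapped onto a neighborhood of $0$. The zeros of $P$ are isolated, so there are toric leaves $S_n\to S_*$ with $P(S_n)\ne0$. Then $P(S_n)\to0$, and $S_n\notin\mathcal N$ for large $n$. Thus the value $P(S_n)$ is attained twice, which is a contradiction.
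\end{proof}

\subsection{An area estimate}
The last tool is a lower bound for the area of a leaf in a coordinate ball.

\begin{lemma}\label{lem:area}
There is an absolute constant $C_0$ with the following property. Let $\rho$ be admissible, and let $x=(x_1,x_2)$ be a holomorphic chart from an open subset of $U$ onto the ball $\{\|x\|<r\}$. Suppose that in this chart $dd^c\rho$ is a constant multiple of $dd^c\|x\|^2$, and that
$$\Theta=g\,dx_1\wedge dx_2,\qquad |g-g(0)|\le\tfrac12|g(0)|.$$
Then $|g(0)|\,r^2\le C_0$.
\end{lemma}

\begin{proof}
Rescale the chart to the unit ball. There $J$ is determined by $g/|g|$. By the Cauchy estimates, its restriction to the ball of radius $1/2$ belongs to a fixed $C^\infty$-compact family of almost complex structures. The leaf through the center is not contained in this ball, since $\Re\Theta$ is exact on it. By the monotonicity lemma \cite[\S4.3]{Sik}, the part of the leaf inside the ball has Euclidean area at least $c_0$, where $c_0>0$ is absolute. In the original chart, $\Re\Theta$ restricts on the leaf to $|g|$ times the Euclidean area form. Hence $4\pi^2\ge\frac12|g(0)|\,c_0r^2$.
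\end{proof}

\section{Exclusion of an algebraic $\C^*$ for a general automorphism}

Let $C\subset\C^2$ be a smooth algebraic curve isomorphic to $\C^*$, with reduced equation $q=0$. Throughout this section we assume that $\Phi$ is a Runge tube over $C$, and we put $X=\C^2\setminus C$.

The function $(q\circ\Phi)/s$ has no zeros. Replacing $\Phi(t,s)$ by $\Phi(t,t^js)$ for a suitable $j\in\Z$, we may assume that it has a holomorphic logarithm. Then
\begin{equation}\label{eq:framing}
 \Phi^*(d\arg q)-d\arg s\quad\text{is exact on }(\C^*)^2.
\end{equation}
The domain $\Phi((\C^*)^2)$ is Runge in $X$. Indeed, every Laurent polynomial in $(t,s)$ becomes holomorphic on the whole tube after multiplication by a power of $q\circ\Phi$. The map
$$\Psi:\C^2\to X,\qquad \Psi(x_1,x_2)=\Phi(e^{x_1},e^{x_2})$$
is locally biholomorphic, and it is injective on balls of radius one.

We first reduce to the hyperbola by a birational map.

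\begin{lemma}\label{lem:birational}
After a holomorphic change of coordinates in $\C^2$, there is a birational map $\Pi:X\dashrightarrow U$ with the following properties.
\begin{enumerate}
\item The form $\Pi^*\Theta$ is holomorphic on $X$.
\item For some polynomial $\mathsf e$, the map $\Pi$ is an isomorphism from $X_0=X\setminus\{\Pi^*\Theta=0\}$ onto $U\setminus\{\mathsf e=0\}$.
\end{enumerate}
If $C$ is the hyperbola $\{h=0\}$, we keep the coordinates and take $\Pi=\mathrm{id}$.
\end{lemma}

\begin{proof}
We use the following results, in which $\bar\kappa$ is the logarithmic Kodaira dimension.
\begin{itemize}
\item A surface which receives a holomorphic map from $\C^2$ of generic rank two has $\bar\kappa\le1$ (Sakai \cite{Sak}).
\item If a smooth affine surface maps onto $\C^*$ with an irreducible hyperbolic generic fiber, then $\bar\kappa\ge1$. If $\bar\kappa=1$, then the surface has a fibration with generic fiber $\C^*$ (Kawamata, see \cite[Ch.~2]{Miy}).
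\item A smooth algebraic curve in $\C^2$ isomorphic to $\C$ is a coordinate line in suitable polynomial coordinates (Abhyankar--Moh and Suzuki).
\item Suppose that a rational function on $\C^2$ has generic level curves isomorphic to $\C^*$, once its indeterminacy points are removed. Then, up to an automorphism of $\C^2$ and a M\"obius map, it equals
$$x^jv^k,\qquad v=x^ly+p(x).$$
Here $j\in\Z\setminus\{0\}$ and $k\ge1$ are coprime, and $p$ is a polynomial, with $p=0$ if $l=0$ and $p(0)\ne0$ if $l\geq1$ (Saito and Suzuki, see \cite{Suz}).
\end{itemize}

The map $\Psi$ shows that $\bar\kappa(X)\le1$. The generic fiber of $q$ is irreducible. It is not isomorphic to $\C$, since otherwise $q$ would be a coordinate. So either this fiber is $\C^*$, or $\bar\kappa(X)=1$. In both cases there is a rational function $\phi$ whose generic level curves in $X$ are isomorphic to $\C^*$.

Suppose that $\phi$ is not constant on $C$. Then a generic level curve in $\C^2$ is a smooth copy of $\C$ which meets $C$ in one point. We may assume that these curves are the lines $\{x=\mathrm{const}\}$, and then $q$ has degree one in $y$.

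Suppose that $\phi$ is constant on $C$. We may assume that $\phi=x^jv^k$. Then either $C=\{v=0\}$, so that $q$ again has degree one in $y$, or, after rescaling, $C=\{\phi=1\}$. In the latter case $\phi\circ\Psi$ is a non-constant meromorphic function which omits $1$. If $j>0$, it also omits $\infty$, and its zeros have multiplicity at least $\min(j,k)$. If $j<0$, then $l\ge1$ because $C\simeq\C^*$, and the zeros and poles have multiplicities at least $k$ and $|j|$ respectively. As $j$ and $k$ are coprime, Nevanlinna's ramification theorem, applied on a generic line, gives $k=1$ or $|j|=1$.

Three cases remain. In each we give $\Pi=(z,w)$.
\begin{enumerate}
\item[(i)] The polynomial $q$ has degree one in $y$. Since $C\simeq\C^*$, we may assume that $q=x^ry+q_0(x)$, where $r\ge1$ and $q_0(0)=-1$. Take $\Pi=(x,(q+1)/x)$.
\item[(ii)] We have $q=xv^k-1$. Take $\Pi=(v,xv^{k-1})$.
\item[(iii)] We have $q=v^k-x$, where $k\ge2$, $l\ge1$ and, after rescaling, $p(0)=1$. Take $\Pi=\bigl(x/q,\ q(1-v)/x\bigr)$.
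\end{enumerate}
Each of these maps is birational, and is regular as a map from $X$ to $\C^2$. In cases (i) and (ii) we have $h\circ\Pi=q$, so $\Pi(X)\subset U$. In case (iii) we have
$$h\circ\Pi=-v,\qquad \Pi^*\Theta=\frac{v^{k-1}x^{l-1}}{q}\,dx\wedge dy.$$
Thus (1) always holds, and $\Pi:X_0\to U$ is birational and \'etale. Hence it is an open embedding. Its image is affine, so it is the complement of a curve.
\end{proof}

The Runge property enters through the next lemma. Put
$$\varphi(t,s)=(\log|t|)^2+(\log|s|)^2.$$

\begin{lemma}\label{lem:potential}
Let $K\subset(\C^*)^2$ be a compact set with $\Phi(K)\subset X_0$. Then there is an admissible function $\rho$ such that $\rho\circ\Pi\circ\Phi-\varphi$ is pluriharmonic near $K$. If $C$ is the hyperbola, this difference can be taken to be constant.
\end{lemma}

\begin{proof}
The domain $\Phi((\C^*)^2)$ is Stein and Runge in $X$. So it contains a relatively compact neighborhood $W$ of the $\mathcal O(X)$-hull of $\Phi(K)$. By \cite[Theorem~5.1.6]{Hor} there is a smooth strictly plurisubharmonic function $u$ on $X$ with $u<-2\epsilon$ on $\Phi(K)$ for some $\epsilon>0$, and $u>0$ off $W$.

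Let $\chi$ be a smooth convex function which vanishes on $(-\infty,-\epsilon]$ and has positive derivative elsewhere. Let $\tilde\varphi$ be a smooth compactly supported function on $X$ which equals $\varphi\circ\Phi^{-1}$ on $W$. For large $a$, the function $\rho_1=\tilde\varphi+a\chi(u)$ is strictly plurisubharmonic on $X$, and it equals $\varphi\circ\Phi^{-1}$ near $\Phi(K)$.

We now pass to $U$. Let $K'=\Pi(\Phi(K))$. Scale $\mathsf e$ so that $|\mathsf e|>2$ on $K'$, taking $\mathsf e$ constant for the hyperbola. Choose $d$ with $\rho_0<d$ on $K'$, and let
$$Q=\{|\mathsf e|\ge1,\ \rho_0\le d+1\},\qquad \rho_2=\rho_1\circ\Pi^{-1}+N\log(|\mathsf e|/2).$$
The set $Q$ is compact. For large $N$ we have $\rho_2>\rho_0+1$ on $K'$, and $\rho_2<\rho_0-1$ on $Q\cap\{|\mathsf e|=1\}$. Next choose $N'>1$ such that $\rho_2<N'-1$ on $Q$.

Let $\rho$ be a regularized maximum of the functions $\rho_0$, $N'(\rho_0-d)$ and $\rho_2$ on $Q$, and of the first two elsewhere. Near $\partial Q$ the function $\rho_2$ does not contribute, so $\rho$ is smooth and strictly plurisubharmonic. It equals $\rho_2$ near $K'$ and $N'(\rho_0-d)$ near infinity.
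\end{proof}

\begin{proposition}\label{prop:form}
There is a constant multiple $\Theta_C$ of $\Pi^*\Theta$ such that
$$\Phi^*\Theta_C=\frac{dt}{t}\wedge\frac{ds}{s}\qquad\text{on }(\C^*)^2.$$
\end{proposition}

\begin{proof}
Write $\Psi^*\Pi^*\Theta=g\,dx_1\wedge dx_2$, where $g\not\equiv0$ is entire. By Liouville's theorem it is enough to show that $g$ is bounded. We select a point as in Zalcman's lemma.

Let $g(p_0)\ne0$, and let $p$ be a maximum point of $|g(x)|(1-\|x-p_0\|)^2$ on the closed unit ball around $p_0$. Put $r=(1-\|p-p_0\|)/2$. Then
$$|g(p_0)|\le4r^2|g(p)|,\qquad\text{and}\qquad |g|\le4|g(p)|\quad\text{on }\mathbb B(p,r).$$
By the Schwarz lemma, $|g-g(p)|\le\frac12|g(p)|$ on the closure of $\mathbb B(p,r/10)$. In particular $\Psi$ maps this closed ball into $X_0$, and $\Pi\circ\Psi$ embeds it in $U$.

In the coordinates $x$ we have $dd^c\varphi=\frac12dd^c\|x\|^2$. So Lemma~\ref{lem:potential} provides an admissible function to which Lemma~\ref{lem:area} applies on $\mathbb B(p,r/10)$. It follows that $|g(p)|r^2\le100C_0$, and hence $|g(p_0)|\le400C_0$.
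\end{proof}

The torus $\Phi(\{|t|=|s|=1\})$ generates $H_2(X,\Z)$. By Proposition~\ref{prop:form}, the group of periods of $\Theta_C$ is therefore $4\pi^2\Z$. So $\Im\Theta_C=d\nu_C$ for a real $1$-form $\nu_C$ on $X$. The form $\Phi^*\nu_C$ differs by a closed form from
$$\log|t|\,d\arg s-\log|s|\,d\arg t.$$
Let $\ell_1=\{|t|=1,\ s=1\}$. It follows that there is a constant $c_*$ such that
\begin{equation}\label{eq:action}
 \int_{\Phi(\ell)}\nu_C=c_*-\int_\ell\log|s|\,d\arg t
\end{equation}
for every loop $\ell\subset\{|t|=1\}\times\C^*$ homologous to $\ell_1$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that $\Sigma=C$ is algebraic, and let $\gamma:\C^*\to C$ be an isomorphism. A sequence of iterates of $F$ tends to the identity on $C$. After replacing $F$ by $F^2$, we may therefore assume that $F\circ\gamma(t)=\gamma(\lambda t)$ with $|\lambda|=1$. A sequence of iterates converges on the Fatou component to a map of rank one, so their Jacobians tend to zero. By Lemma~\ref{lem:basin} there is a Runge tube $\Phi$ over $C$ with
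$$F\circ\Phi=\Phi\circ L,\qquad L(t,s)=(\lambda t,m(t)s).$$
The mean of $\log|m_n|$ over the unit circle is $n$ times that of $\log|m|$. Hence
\begin{equation}\label{eq:negative}
 \int_{|t|=1}\log|m(t)|\,d\arg t<0.
\end{equation}
The normalization \eqref{eq:framing} only multiplies $m$ by a power of $\lambda$, so it does not affect \eqref{eq:negative}.

The map $L$ preserves $\frac{dt}{t}\wedge\frac{ds}{s}$. By Proposition~\ref{prop:form} and the identity theorem, $F^*\Theta_C=\Theta_C$ on $X$. So the form $F^*\nu_C-\nu_C$ is closed. By \eqref{eq:framing} the loop $\Phi(\ell_1)$ is null-homologous in $X$, and therefore
$$\int_{\Phi(L(\ell_1))}\nu_C=\int_{\Phi(\ell_1)}\nu_C.$$
The loop $\Phi(L(\ell_1))=F(\Phi(\ell_1))$ is also null-homologous in $X$. By \eqref{eq:framing} again, $L(\ell_1)$ is homologous to $\ell_1$. Applying \eqref{eq:action} to both loops, we find that the integral in \eqref{eq:negative} vanishes, which is a contradiction.
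\end{proof}

\section{Proof of Theorem~\ref{thm:tube}}

Suppose that $\Phi$ is a Runge tube over the hyperbola. We use the notation of Section~4, with $q=h$ and $X=U$. The forms $\Theta_C$ and $\Theta$ are proportional and have the same group of periods. Hence $\Theta_C=\pm\Theta$, and we may take $\nu_C=\pm\nu$.

By \eqref{eq:action} there is $r>0$ such that the loop $\ell_r=\{|t|=1,\ s=r\}$ satisfies
$$\int_{\Phi(\ell_r)}\nu=0.$$
Let $K=\{|t|=1,\ |s|=r\}$ and $S=\Phi(K)$. By Lemma~\ref{lem:potential} there is an admissible function $\rho$ such that, near $K$,
$$\Phi^*d^c\rho=d^c\varphi=2\log|t|\,d\arg t+2\log|s|\,d\arg s.$$
The restriction of this form to $K$ is closed, and its integral over $\ell_r$ is zero.

In particular $dd^c\rho$ vanishes on $S$. By Proposition~\ref{prop:form} so does $\Im\Theta$, and $S$ has area $4\pi^2$. Thus $S$ is a toric leaf for $\rho$. By \eqref{eq:framing} the form $\Phi^*\vartheta$ is cohomologous to $d\arg s$, and so
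$$P(S)=\pm2\pi\Bigl(\int_{\Phi(\ell_r)}d^c\rho,\ \int_{\Phi(\ell_r)}\nu\Bigr)=0.$$
This contradicts part (2) of Proposition~\ref{prop:leaves}.\qed

\end{document}
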